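\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calG}{\mathcal G}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crank}{crank}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Joint Asymptotics for the Rank and Crank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank and the crank of a partition have the same limiting distribution, although their definitions look unrelated. We determine their joint distribution, and this explains the coincidence. The largest part, the number of parts, and the number of parts plus the crank behave like three independent and identically distributed variables. The rank and crank are therefore asymptotically interchangeable, with correlation $1/2$. We prove a two-variable version of Dyson's $\operatorname{sech}^2$ formula in a range whose constant is best possible, and we find the first two terms of every mixed moment. Garvan's inequality between crank and rank moments turns out to be reversed for all mixed moments of large partitions.
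\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ be the number of partitions of $n$, so that
\[
P(q):=\sum_{n\ge0}p(n)q^n=\frac1{(q)_\infty},\qquad\text{where } (z)_N:=\prod_{\nu=0}^{N-1}(1-zq^\nu).
\]
Ramanujan's congruences for $p(n)$ modulo $5$, $7$ and $11$ gave rise to the two best known partition statistics. Write $\lambda_1$ for the largest part of $\lambda$ and $\ell(\lambda)$ for its number of parts. Dyson's {\it rank} \cite{Dy1} is
\[
\rank(\lambda):=\lambda_1-\ell(\lambda),
\]
and it accounts for the first two congruences \cite{AS}. The {\it crank} of Andrews and Garvan \cite{AndG} accounts for all three. If $\lambda$ has $\omega(\lambda)$ ones, and $\mu(\lambda)$ parts exceeding $\omega(\lambda)$, then
\[
\crank(\lambda):=\begin{cases}\lambda_1&\text{if }\omega(\lambda)=0,\\ \mu(\lambda)-\omega(\lambda)&\text{if }\omega(\lambda)>0.\end{cases}
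\]

Atkin and Garvan \cite{AG} introduced the moments
\[
N_k(n):=\sum_{\lambda\vdash n}\rank(\lambda)^k,\qquad M_k(n):=\sum_{\lambda\vdash n}\crank(\lambda)^k,
\]
and Garvan conjectured for $k\geq1$ that
\begin{equation}\label{eq:Garvan}
M_{2k}(n)\sim N_{2k}(n)\qquad\text{and}\qquad M_{2k}(n)>N_{2k}(n).
\end{equation}
Bringmann, Mahlburg and Rhoades \cite{BMR} proved this for large $n$ by computing two terms of each moment, and Garvan \cite{Ga} proved the inequality for all $n$. Diaconis, Janson and Rhoades \cite{DJR} identified the common limit as the logistic law. Its local form was conjectured by Dyson \cite{Dy2} for the crank. With
\[
t:=\frac{\pi}{\sqrt{6n}},
\]
it says that about $\frac t4\operatorname{sech}^2\left(\frac{tm}2\right)p(n)$ partitions of $n$ have crank $m$, and about as many have rank $m$. This was proved by Bringmann and Dousse \cite{BD} and by Dousse and Mertens \cite{DM}; see also \cite{Zh}. Finer information on the two distributions is given in \cite{CJZ, MSZ}.

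All of these results treat one statistic at a time, through its own modular or mock modular generating function. They do not say how the rank and crank of the {\it same} partition are related. Nor do they show why two such different definitions lead to the same law, a point already raised in \cite{BMR}. To our knowledge the joint distribution has not been determined, even at leading order. The closest results concern the pair $(\lambda_1,\ell)$. Erd\H os and Lehner \cite{EL} showed that each coordinate has a Gumbel limit, and Szekeres \cite{Sz} showed that the two are asymptotically independent. Fristedt \cite{Fr} and Pittel \cite{Pi2} treated several rows and columns. As noted in \cite{DJR}, this explains the logistic law of the rank. Recently Mao \cite{Mao} estimated the total number of ones at a given crank, and the total number of parts at a given rank.

In this paper we show that the crank supplies a third Gumbel variable. Define
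\[
\ell^*(\lambda):=\ell(\lambda)+\crank(\lambda),
\]
so that $\rank=\lambda_1-\ell$ and $\crank=\ell^*-\ell$. Let $\calP(a,b,c;n)$ be the number of partitions of $n$ with $(\lambda_1,\ell,\ell^*)=(a,b,c)$. For $a\in\Z$ set
\[
x_a:=\frac{e^{-ta}}{t},\qquad g_a:=t\,x_a\,e^{-x_a}.
\]
The numbers $g_a$ are the Gumbel weights of the Erd\H os--Lehner theorem.

\begin{theorem}\label{thm:three}
Fix $A>0$. Suppose that $x_a,x_b,x_c$ lie in $[n^{-A},A\log n]$, and that the ratio of any two of them is at least $t\log^2n$. Then
\begin{equation}\label{eq:local3}
\calP(a,b,c;n)=p(n)\,g_ag_bg_c\left(1+O_A\left(\frac{\log^4n}{\sqrt n}\right)\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:TV}
\sum_{a,b,c\in\Z}\left|\frac{\calP(a,b,c;n)}{p(n)}-g_ag_bg_c\right|\ll\frac{\log^4n}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{remark}
The following sketch shows where the third variable comes from; it is not used in the proofs. By \cite{Fr, Pi2}, the triple $(x_{\lambda_1},x_\ell,x_{\ell-\omega})$ tends in law to $(E_0,E_1,E_1+E_2)$, where the $E_\nu$ are independent standard exponential variables. The limit shape of a partition \cite{Pi1} gives $e^{-t\mu}\approx1-e^{-t\omega}$. Hence $x_{\ell^*}=x_{\ell-\omega}e^{-t\mu}\approx x_{\ell-\omega}-x_\ell$, which tends to $E_2$. This reasoning gives no access to individual counts or to second order terms.
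\end{remark}

Let $\calJ(m_1,m_2;n)$ be the number of partitions of $n$ with rank $m_1$ and crank $m_2$. The joint version of Dyson's formula involves Gumbel's bivariate logistic density \cite{Gu}.

\begin{theorem}\label{thm:joint}
Fix $0<\varepsilon<1$. If
\begin{equation}\label{eq:hex}
|m_1|,\ |m_2|,\ |m_1-m_2|\ \le\ (1-\varepsilon)\frac{\sqrt{6n}}{2\pi}\log n,
\end{equation}
then
\[
\calJ(m_1,m_2;n)=p(n)\,\frac{2t^2e^{-t(m_1+m_2)}}{\left(1+e^{-tm_1}+e^{-tm_2}\right)^3}\left(1+O_\varepsilon\left(\frac{\log^4n}{\sqrt n}\right)\right).
\]
If $1-\varepsilon$ is replaced by $1+\varepsilon$ in \eqref{eq:hex}, then the ratio of $\calJ(m_1,m_2;n)$ to the main term is unbounded.
\end{theorem}

\begin{corollary}\label{cor:sym}
The following hold as $n\to\infty$.
\begin{enumerate}
\item There is an involution on the partitions of $n$ that interchanges the rank and the crank, with $O(p(n)n^{-1/2}\log^4n)$ exceptions. Every involution has $\gg p(n)n^{-1/2}$ exceptions.
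\item Each of the six strict orderings of $\rank(\lambda)$, $\crank(\lambda)$ and $0$ occurs for $\sim p(n)/6$ partitions. In particular, the rank and crank have the same sign for $\sim 2p(n)/3$ partitions.
\item If $Q=o(\sqrt n)$, then the pair $(\rank,\crank)$ modulo $Q$ becomes uniform on $(\Z/Q\Z)^2$ in total variation.
\end{enumerate}
\end{corollary}

The symmetry breaks at second order, and our last theorem describes exactly how. Let $\calE:=u\frac{\partial}{\partial u}+v\frac{\partial}{\partial v}$, and define
\begin{align*}
\calG(u,v)&:=\Gamma(1-u)\Gamma(1-v)\Gamma(1+u+v),\\
\calG_1(u,v)&:=\left(u-\frac{u^2-3uv+v^2}{2}\right)\calG(u,v)-\frac{3}{2\pi^2}\,\calE(\calE-3)\calG(u,v),\\
\calB(u,v)&:=\Gamma(2+u)\Gamma(1-u-v)-\frac{1+u}{1-v}\,\Gamma(1-u)\Gamma(2+u-v).
\end{align*}

\begin{theorem}\label{thm:mgf}
Uniformly for complex $u,v$ with $|u|,|v|\le\frac1{20}$, we have
\[
\frac1{p(n)}\sum_{\lambda\vdash n}e^{t(u\rank(\lambda)+v\crank(\lambda))}
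=\calG(u,v)+t\,\calG_1(u,v)+t^{1-v}\calB(u,v)+O\left(t^{4/3}\right).
\]
\end{theorem}

Differentiation gives two terms of each of the moments
\[
J_{k,l}(n):=\sum_{\lambda\vdash n}\rank(\lambda)^k\crank(\lambda)^l,\qquad
W_k(n):=\sum_{\lambda\vdash n}\big(\crank(\lambda)-\rank(\lambda)\big)^k.
\]
In this notation, \eqref{eq:Garvan} compares $J_{0,2k}$ with $J_{2k,0}$. Its first half extends to all mixed moments, while its second half is reversed for all of them.

\begin{corollary}\label{cor:moments}
Let $\alpha_{k,l}:=\partial_u^k\partial_v^l\calG(0,0)$. For $k,l\ge0$ there is a polynomial $R_{k,l}$ of degree at most $l$ such that
\begin{equation}\label{eq:Jkl}
J_{k,l}(n)=t^{-k-l}p(n)\left(\alpha_{k,l}+t\,R_{k,l}\left(\log\tfrac1t\right)+O_{k,l}\left(t^{4/3}\right)\right).
\end{equation}
Furthermore, the following hold as $n\to\infty$.
\begin{enumerate}
\item If $k,l\ge1$, then $(-1)^{k+l}\alpha_{k,l}>0$ and $J_{k,l}(n)\sim J_{l,k}(n)$.
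\item If $1\le k<l$, then
\[
J_{l,k}(n)-J_{k,l}(n)\sim\beta_k\,t^{1-k-l}\left(\tfrac12\log n\right)^lp(n),
\]
where $\beta_k>0$ is the $k$-th derivative of $\frac{\pi u^2(1+u)}{\sin\pi u}$ at $u=0$.
\item If $k\ge2$, then $W_k(n)-M_k(n)\sim k\,t^{1-k}\left(\frac12\log n\right)^{k-1}p(n)$. Thus for even $k$ the moments $N_k(n)$, $M_k(n)$ and $W_k(n)$ are asymptotically equal, and eventually $N_k(n)<M_k(n)<W_k(n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The cases $k=0$ and $l=0$ of \eqref{eq:Jkl} contain no logarithms. They recover the asymptotics of $M_{2k}$, $N_{2k}$ and $M_{2k}-N_{2k}$ in \cite{BMR}, without the rank-crank PDE; see \eqref{eq:axes}.
\end{remark}

\begin{remark}
With $\gamma$ denoting Euler's constant, the first mixed case is
\[
\frac{J_{1,1}(n)}{p(n)}=n-\frac{\sqrt{6n}}{\pi}\left(\log\frac{\sqrt{6n}}{\pi}+\gamma-1-\frac{\pi^2}3\right)+O\left(n^{1/3}\right).
\]
Since $M_2(n)\sim N_2(n)\sim2np(n)$, the correlation of the rank and crank tends to $1/2$. The bracket is negative until $n$ is in the thousands, so small tables are misleading. For instance, $J_{1,1}(10)=546$ while $10p(10)=420$. We do not determine the points from which the inequalities in Corollary \ref{cor:moments} hold.
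\end{remark}

We have no automorphic generating function for the pair of statistics. For Theorem \ref{thm:three} we instead fix the number of ones and sieve the other parts, in the manner of \cite{EL}. The key point is that each term of the sieve can then be summed exactly over the number of ones, giving $P(q)$ times a rational function (Lemma \ref{lem:sum}). Section \ref{sec:circle} contains the estimates needed from the circle method. Theorems \ref{thm:three}, \ref{thm:joint} and \ref{thm:mgf} are proved in Sections \ref{sec:three}, \ref{sec:joint} and \ref{sec:moments}.

\section{Circle method estimates}\label{sec:circle}

Throughout, $n$ is large and $L:=\log n$. A quantity is {\it negligible} if it is $O(t^B)$ for every fixed $B$. We write $q=e^{-\tau}$ and $q^s=e^{-\tau s}$, and we parametrize the circle $|q|=e^{-t}$ by
\[
\tau=t+i\theta=t(1+\xi),\qquad|\theta|\le\pi.
\]
The {\it major arc} is $|\theta|\le t^{7/5}$, and the {\it minor arc} is its complement. We also set
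\[
\psi(z):=\frac{1-e^{-z}}z.
\]
The two lemmas of this section are standard, and we prove them in the form that we need.

\begin{lemma}\label{lem:minor}
Let $q$ lie on the minor arc, and let $z_\nu=q^\nu e^{tw_\nu}$ with $|w_\nu|\le\frac12$. Then
\[
\prod_{2\le\nu\le1/t}\frac{1-|z_\nu|}{|1-z_\nu|}
\]
is negligible. In particular, $P(q)/P(e^{-t})$ is negligible.
\end{lemma}

\begin{proof}
We have $|1-z|^2=(1-|z|)^2+4|z|\sin^2(\frac12\arg z)$ and $e^{-2}\le|z_\nu|<1$. The $\nu$-th factor is therefore at most $\exp(-C\sin^2(\nu\theta/2)+O(t))$ for an absolute $C>0$. Finally,
\[
\sum_{\nu\le1/t}\sin^2(\nu\theta/2)\gg\min\left(\theta^2t^{-3},t^{-1}\right)\ge t^{-1/5}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:major}
We have $p(n)\asymp t^{3/2}e^{nt}P(e^{-t})$. The complex measure
\[
d\sigma:=\frac{P(q)q^{-n}}{2\pi p(n)}\,d\theta
\]
on the major arc has total mass $1$ up to a negligible error. For fixed $k\ge0$ it satisfies
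\[
\int\xi\,d\sigma=-\frac{6t}{\pi^2}+O\left(t^{3/2}\right),\quad
\int\xi^2\,d\sigma=-\frac{3t}{\pi^2}+O\left(t^{3/2}\right),\quad
\int|\xi|^k|d\sigma|\ll t^{k/2}.
\]
\end{lemma}

\begin{proof}
On the major arc, the transformation law of Dedekind's eta function gives
\[
P(q)=\sqrt{\frac{\tau}{2\pi}}\exp\left(\frac{\pi^2}{6\tau}-\frac\tau{24}\right)\left(1+O\left(e^{-1/t}\right)\right).
\]
Put $\kappa:=nt=\pi^2/(6t)$ and $\xi=iy$, so that $|y|\le t^{2/5}$. Then
\begin{align*}
\frac{P(q)q^{-n}}{P(e^{-t})e^{nt}}&=(1+\xi)^{1/2}\exp\left(\frac{\kappa\xi^2}{1+\xi}\right)(1+O(t))\\
&=e^{-\kappa y^2}\left(1+\frac\xi2-\kappa\xi^3+O\left(t+y^2+\kappa y^4+\kappa^2y^6\right)\right).
\end{align*}
The left side is negligible on the minor arc. All of the claims now follow from Cauchy's formula for $p(n)$ and the moments of the Gaussian.
\end{proof}

Let $F$ be a Laurent series that converges absolutely on $|q|=e^{-t}$. Cauchy's formula gives
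\begin{equation}\label{eq:transfer}
\frac{[q^n]F}{p(n)}=\int\frac{F(q)}{P(q)}\,d\sigma+O\left(t^{-3/2}\sup_{\text{minor arc}}\frac{|F(q)|}{P(e^{-t})}\right).
\end{equation}
If the coefficients of $F$ are non-negative, then we also have
\begin{equation}\label{eq:crude}
\frac{[q^n]F}{p(n)}\ll t^{-3/2}\,\frac{F(e^{-t})}{P(e^{-t})}.
\end{equation}

\section{Local asymptotics and the proof of Theorem \ref{thm:three}}\label{sec:three}

We begin with a limiting case of Heine's transformation, for which we include a short proof. Write $\qbin sw:=\frac{(q)_s}{(q)_w(q)_{s-w}}$, and let $1/(q)_\nu:=0$ for $\nu<0$.

\begin{lemma}\label{lem:U}
For integers $s\ge0$ and $f$, we have
\[
U_s(f):=\sum_{\substack{j,k\ge0\\k-j=f}}\frac{q^{j(k-s)}}{(q)_j(q)_k}=P(q)\sum_{w=0}^s\qbin sw q^{w(w+f-s)}.
\]
\end{lemma}

\begin{proof}
The case $s=0$ is the Durfee rectangle identity. In $U_{s+1}(f)-U_s(f)$, cancel the factor $1-q^j$ and replace $j$ by $j+1$. This gives
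\[
U_{s+1}(f)=U_s(f)+q^{f-s}U_s(f+1).
\]
The right side of the lemma satisfies the same recurrence, since $\qbin{s+1}w=q^w\qbin sw+\qbin s{w-1}$.
\end{proof}

Now fix $a,b,c$, and let $d:=c-b$. For $j\in\Z$ put
\[
k:=j+d,\qquad m:=b-j-k,
\]
and for $r,s\ge0$ define
\begin{equation}\label{eq:T}
T_{r,s}(j):=q^{j+2m+a+(k-1)(j+1)}\cdot
\frac{q^{(a-j-1)r+\binom{r+1}2}}{(q)_r(q)_{k-1-r}}\cdot
\frac{q^{ms+\binom{s+1}2}}{(q)_s(q)_{j-2-s}}.
\end{equation}
This is a Laurent series with non-negative coefficients. These series will be the terms of the sieve.

\begin{lemma}\label{lem:sum}
For $h\ge0$, we have
\[
S_h(q):=\sum_{r+s=h}\ \sum_{j\in\Z}T_{r,s}(j)
=P(q)\sum_{\substack{r,v,w\ge0\\r+v+w=h}}\frac{q^{a(r+1)+b(v+1)+c(w+1)+Q(r,v,w)}}{(q)_r(q)_v(q)_w},
\]
where
\[
Q(r,v,w):=\binom{r+1}2-\binom{v+w+2}2+(w+1)^2-(r+1)(v+2w+3).
\]
\end{lemma}

\begin{proof}
Put $j':=j-2-s$ and $k':=k-1-r$. Then $f:=k'-j'=d+s-r+1$ does not depend on $j$, and
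\begin{equation}\label{eq:Tsplit}
T_{r,s}(j)=\frac{q^E}{(q)_r(q)_s}\cdot\frac{q^{j'(k'-s)}}{(q)_{j'}(q)_{k'}},
\end{equation}
with
\[
E=a(r+1)+(s+2)(b-r-s-2)+f+\binom{r+1}2+\binom{s+1}2.
\]
Sum over $j$ by Lemma \ref{lem:U}, and write $v=s-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Assume the hypotheses of \eqref{eq:local3}. Let $x$ be the largest of $x_a,x_b,x_c$, and let $X$ be their sum. Then
\begin{equation}\label{eq:range}
x\le AL,\qquad\min(x_a,x_b,x_c)\ge tL^2x,\qquad e^X\le n^{3A}.
\end{equation}

We first exclude three degenerate types of partition. If $\omega=0$, then $c=a+b$. If $\omega=1$, then $c=2b-2$. If $\omega\ge1$ and $\mu=0$, then $a\le\omega=b-c$. In each case $x_b$ or $x_c$ is at most $2tx^2$, which contradicts \eqref{eq:range} for large $n$.

A partition counted by $\calP(a,b,c;n)$ thus has $j\ge2$ ones, $k=j+d\ge1$ parts exceeding $j$, and $m=b-j-k$ parts in $[2,j]$. Since $m\ge0$ and $a>j$, we have
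\[
j\le b-\frac c2\qquad\text{and}\qquad j<a.
\]
Call an integer $j$ {\it admissible} if these two inequalities hold. Remove one part $a$ and subtract $j+1$ from the other $k-1$ large parts, obtaining $\pi_1$. Subtract $2$ from the parts in $[2,j]$ and conjugate, obtaining $\pi_2$. This is a bijection onto the pairs in which $\pi_1$ has $k-1$ non-negative parts, each at most $a-j-1$, and $\pi_2$ has $j-2$ non-negative parts, each at most $m$. It lowers the size by $j+2m+a+(k-1)(j+1)$.

We impose the two upper bounds by inclusion-exclusion. For a partition $\pi$ into $N$ non-negative parts, let $\nu(\pi)$ be the number of distinct part sizes exceeding a given $M\ge0$. Choosing $s$ of these sizes and deleting one copy of each shows that
\[
\sum_\pi\binom{\nu(\pi)}s q^{|\pi|}=\frac{q^{Ms+\binom{s+1}2}}{(q)_s(q)_{N-s}}.
\]
The last two factors of \eqref{eq:T} are of this form. Let $H:=\lceil L^2\rceil$, and apply the Bonferroni inequality
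\[
\left|\mathbf 1_{\nu=0}-\sum_{h<H}(-1)^h\binom\nu h\right|\le\binom\nu H
\]
to $\nu=\nu(\pi_1)+\nu(\pi_2)$. If $S_h^{\rm ad}$ denotes the part of $S_h$ with admissible $j$, we obtain
\begin{equation}\label{eq:bonf}
\left|\calP(a,b,c;n)-\sum_{h<H}(-1)^h[q^n]S_h^{\rm ad}\right|\le[q^n]S_H.
\end{equation}

Next we restore the inadmissible $j$. In this paragraph $q=e^{-t}$. Since $tH^2\to0$, Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:Sh}
\frac{S_h(e^{-t})}{P(e^{-t})}\ll t^3x_ax_bx_c\frac{X^h}{h!}=g_ag_bg_c\,e^X\frac{X^h}{h!}\qquad(h\le H).
\end{equation}
Similarly, Lemma \ref{lem:U} gives $U_s(f)\sim P(q)(1+q^d)^s$ uniformly for $s\le2H$ and $f=d+O(H)$. An inadmissible $j$ satisfies $j\ge j_0:=\min(a,b-c/2)$, and hence $q^{H(j_0-j)}\ge1$. Inserting this factor in \eqref{eq:Tsplit} shows, for $r+s\le H$, that
\[
\frac{\sum_{j\ge j_0}T_{r,s}(j)}{\sum_{j\in\Z}T_{r,s}(j)}
\le q^{H(j_0-s-2)}\frac{U_{s+H}(f)}{U_s(f)}\ll\left(q^{j_0}\left(1+q^d\right)\right)^H.
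\]
This is negligible, because \eqref{eq:range} implies that
\begin{align*}
q^a\left(1+q^d\right)&=\frac{tx_a(x_b+x_c)}{x_b}\le\frac{2A}L,\\
q^{b-c/2}\left(1+q^d\right)&=(x_b+x_c)\sqrt{\frac t{x_c}}\le2\sqrt{\frac AL}.
\end{align*}
The quantity $X^H/H!$ is also negligible, and $e^X$ is at most a fixed power of $n$. By \eqref{eq:crude}, \eqref{eq:bonf} and \eqref{eq:Sh}, we may therefore replace $\calP(a,b,c;n)$ by $[q^n]P(q)F(q)$, where
\[
F(q):=\sum_{r+v+w<H}(-1)^{r+v+w}\frac{q^{a(r+1)+b(v+1)+c(w+1)+Q(r,v,w)}}{(q)_r(q)_v(q)_w}.
\]
The error is a negligible multiple of $p(n)g_ag_bg_c$. The triangle inequality gives $F(q)\ll g_ag_bg_ce^{2X}$ on the whole circle $|q|=e^{-t}$. Hence \eqref{eq:transfer} and Lemma \ref{lem:minor} yield
\begin{equation}\label{eq:intF}
\frac{\calP(a,b,c;n)}{p(n)}=\int F(q)\,d\sigma+O(t\,g_ag_bg_c).
\end{equation}

It remains to evaluate $F$ on the major arc. Put
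\[
y_1:=\frac{q^a}\tau,\quad y_2:=\frac{q^b}\tau,\quad y_3:=\frac{q^c}\tau,\qquad
G(\tau):=\tau^3y_1y_2y_3\,e^{-y_1-y_2-y_3},
\]
so that $G(t)=g_ag_bg_c$. We have $ta,tb,tc\ll L$. On the disc $|\tau-t|\le t/L^2$, each $y_\nu$ thus differs from its value at $t$ by a factor $1+O(1/L)$, and so by $O(1)$. In particular, $|G(\tau)|\asymp G(t)$ on this disc. Since $(q)_r=\tau^rr!\prod_{\nu\le r}\psi(\nu\tau)$, we can write
\[
F(q)=\tau^3y_1y_2y_3\sum_{r+v+w<H}\frac{(-y_1)^r(-y_2)^v(-y_3)^w}{r!\,v!\,w!}\,\Psi_{r,v,w}(\tau),
\]
where
\[
\Psi_{r,v,w}(\tau):=e^{-\tau Q(r,v,w)}\prod_{\nu\le r}\psi(\nu\tau)^{-1}\prod_{\nu\le v}\psi(\nu\tau)^{-1}\prod_{\nu\le w}\psi(\nu\tau)^{-1}.
\]
The coefficient of $\tau^\nu$ in $\log\Psi_{r,v,w}$ is a polynomial in $r,v,w$ of degree at most $\nu+1$. Moreover, $\Psi_{r,v,w}$ is holomorphic and uniformly bounded for $|\tau|\le H^{-2}$. For each fixed $I$, it follows that
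\[
\Psi_{r,v,w}(\tau)=1+\sum_{1\le\nu<I}\Pi_\nu(r,v,w)\tau^\nu+O\left((tH^2)^I\right)
\]
on the major arc, with fixed polynomials $\Pi_\nu$ of degree at most $2\nu$.

Choose $I$ so large that $n^{6A}(tH^2)^I\ll t$. The remainder then contributes $O(tG(t))$ to $F(q)$. In the other terms we may drop the condition $r+v+w<H$, at the cost of a negligible multiple of $G(t)$. The complete sum with weight $\Pi_\nu$ equals $e^{-y_1-y_2-y_3}$ times a fixed polynomial of degree at most $2\nu$ in $y_1,y_2,y_3$, and this polynomial is $O(L^{2\nu})$. Thus
\[
F(q)=G(\tau)+O\left(tL^2G(t)\right).
\]
Cauchy's estimates on the disc give $tG'(t)\ll L^2G(t)$ and
\[
G(\tau)=G(t)+tG'(t)\xi+O\left(L^4|\xi|^2G(t)\right).
\]
Substituting in \eqref{eq:intF} and applying Lemma \ref{lem:major} proves \eqref{eq:local3}.

For \eqref{eq:TV}, consider the box $tL^3\le x_a,x_b,x_c\le L$, where \eqref{eq:local3} holds with $A=1$. Comparison with an integral shows that $\sum_ag_a=1+O(t)$, and that the triples outside the box contribute $O(tL^3)$ to $\sum g_ag_bg_c$. Summing \eqref{eq:local3} over the box then shows that only $O(tL^4p(n))$ partitions lie outside it. This proves \eqref{eq:TV}.
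\end{proof}

\section{Asymptotics for prescribed rank and crank}\label{sec:joint}

We pass from three statistics to two by summing over the number of parts.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We have
\begin{equation}\label{eq:Jsum}
\calJ(m_1,m_2;n)=\sum_{b}\calP(b+m_1,b,b+m_2;n).
\end{equation}
Let $Y:=1+e^{-tm_1}+e^{-tm_2}$. Comparing a unimodal sum with its integral gives, uniformly in $m_1$ and $m_2$,
\begin{equation}\label{eq:model}
\sum_bg_{b+m_1}g_bg_{b+m_2}=t^3e^{-t(m_1+m_2)}\sum_bx_b^3e^{-Yx_b}
=\frac{2t^2e^{-t(m_1+m_2)}}{Y^3}(1+O(t)).
\end{equation}
By \eqref{eq:hex}, the ratio of any two of $x_{b+m_1},x_b,x_{b+m_2}$ is at least $n^{-(1-\varepsilon)/2}$. This exceeds $tL^2$ for large $n$, and it also shows that \eqref{eq:model} is $\gg n^{-2}$. We apply \eqref{eq:local3} with $A=100$. The values of $b$ to which it does not apply contribute $O(n^{-3})$ to \eqref{eq:model}. It suffices to show that they contribute $O(n^{-3}p(n))$ to \eqref{eq:Jsum}.

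Give each partition $\lambda$, of any size, the probability $q^{|\lambda|}/P(q)$ with $q=e^{-t}$. By \eqref{eq:crude}, an event of probability $O(n^{-4})$ contains $O(n^{-3}p(n))$ partitions of $n$. If one of the three values $x$ is below $n^{-100}$, then $x_{\lambda_1}<n^{-99}$. This event has probability $O(n^{-99})$, since $\lambda_1\ge a$ has probability at most $\sum_{\nu\ge a}q^\nu\ll x_a$.

For large values, take $h:=\lfloor L\rfloor$. The expectation of $x_{\ell-\omega}^h$ is
\[
t^{-h}\prod_{\nu\ge2}\frac{1-q^\nu}{1-q^{\nu+h}}=t^{-h}(q^2)_h\le(h+1)!.
\]
Hence $x_{\ell-\omega}>100L$ has probability at most $(h+1)100^{-h}\ll n^{-4}$. Both $\ell$ and $\ell^*$ are at least $\ell-\omega$, so the same bound holds for $x_\ell$ and $x_{\ell^*}$. By conjugation it holds for $x_{\lambda_1}$. This proves the asymptotic formula.

To see that the constant is sharp, let
\[
b:=\left\lfloor\frac L{2t}\right\rfloor,\qquad m_2:=\left\lfloor\frac{(1+\varepsilon)L}{2t}\right\rfloor,\qquad m_1:=m_2-b.
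\]
This pair lies in the enlarged range, and $x_b\asymp1$, $x_{m_2}\asymp n^{-\varepsilon/2}$. The main term of the theorem is $\asymp t^3n^{-\varepsilon}p(n)$. Now take any partition of $n-b$ with $b$ parts and largest part $m_2-1$, and add $1$ to each part. The result has no ones, so it has crank $m_2$ and rank $m_1$. Apply \eqref{eq:local3} with $n-b$ in place of $n$, and sum over the $c$ with $1\le x_c\le2$. This gives
\[
\calJ(m_1,m_2;n)\gg t^2n^{-\varepsilon/2}p(n-b)\gg t^3n^{-\varepsilon/2}p(n),
\]
since $p(n-b)\asymp e^{-tb}p(n)\asymp t\,p(n)$ by the Hardy--Ramanujan formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
The symmetry of $g_ag_bg_c$ and \eqref{eq:TV} imply that
\[
\sum_{m_1,m_2}|\calJ(m_1,m_2;n)-\calJ(m_2,m_1;n)|\ll tL^4p(n).
\]
For each $m_1<m_2$, match as many partitions as possible between the two classes, and fix all other partitions. This gives the involution in (1). The lower bound in (1) is proved after \eqref{eq:axes} below.

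Part (2) follows from \eqref{eq:TV} by symmetry, since triples with two equal entries have total weight $O(t)$. For (3), unimodality shows that the sum of $g_a$ over any class modulo $Q$ is $1/Q+O(t)$. The distance from the uniform distribution is therefore $O(tQ+tL^4)$.
\end{proof}

\section{Mixed moment asymptotics}\label{sec:moments}

Throughout this section $|u|,|v|\le\frac1{20}$. We deduce Theorem \ref{thm:mgf} from the following version for the generating function
\[
\Phi(u,v;q):=\frac1{P(q)}\sum_{\lambda\neq\emptyset}q^{|\lambda|-u\rank(\lambda)-v\crank(\lambda)}.
\]

\begin{theorem}\label{thm:Phi}
Uniformly on the major arc,
\[
\Phi(u,v;q)=\calG(u,v)\left(1+\tau\left(u-\frac{u^2-3uv+v^2}2\right)\right)+\tau^{1-v}\calB(u,v)+O\left(t^{3/2}\right).
\]
\end{theorem}

The proof uses three lemmas, in all of which $q$ lies on the major arc. Let $\Omega$ be the union of the disc $|z|\le1$ and the sector $|\arg z|\le\pi/4$. The function $\log\psi$ is holomorphic on $\Omega$, and its third derivative is $O((1+|z|)^{-3})$ there.

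\begin{lemma}\label{lem:ratio}
Let $|\alpha|,|\beta|\le\frac14$ and $\rho:=\frac12(1+\alpha+\beta)$. Uniformly for $j\ge0$,
\[
\frac{(q^{j+1+\beta})_\infty}{(q^{j+1+\alpha})_\infty}
=\tau^{\alpha-\beta}\,\frac{\Gamma(j+1+\alpha)}{\Gamma(j+1+\beta)}\,\psi\big(\tau(j+\rho)\big)^{\alpha-\beta}\left(1+O\left(t^2\right)\right).
\]
\end{lemma}

\begin{proof}
Write $1-q^s=\tau s\,\psi(\tau s)$ in each factor. Taylor expansion about $\tau(\nu+\frac{\alpha+\beta}2)$ gives
\[
\log\frac{\psi(\tau(\nu+\beta))}{\psi(\tau(\nu+\alpha))}
=(\beta-\alpha)\log\frac{\psi(\tau(\nu+\rho))}{\psi(\tau(\nu-1+\rho))}+O\left(\frac{t^3}{(1+t\nu)^3}\right).
\]
The sum over $j<\nu\le N$ telescopes, with total error $O(t^2)$. Now let $N\to\infty$, using $\psi(\tau(N+\rho))\sim1/(\tau N)$ and
\[
\prod_{j<\nu\le N}\frac{\nu+\beta}{\nu+\alpha}\sim N^{\beta-\alpha}\frac{\Gamma(j+1+\alpha)}{\Gamma(j+1+\beta)}.\qedhere
\]
\end{proof}

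Let $Z(s):=(q)_\infty/(q^s)_\infty$, so that $Z(s+1)=(1-q^s)Z(s)$. For $s$ within $\frac14$ of $1$ or of $2$, the case $j=0$ of the lemma gives
\begin{equation}\label{eq:Z}
Z(s)=\tau^{s-1}\Gamma(s)\left(1-\frac{s(s-1)}4\tau+O\left(t^2\right)\right).
\end{equation}
The next lemma evaluates the sum over the largest part.

\begin{lemma}\label{lem:A}
If $|s-1|\le\frac1{10}$ and $|w|\le\frac1{10}$, then
\[
K(s,w):=\sum_{a\ge2}q^{as}(q^{a+1+w})_\infty=Z(s)\left(1+sw\tau+O\left(t^2L^4\right)\right).
\]
The sum of the absolute values of the terms is $O(|Z(s)|)$, and the terms with $x_a>L^2$ make a negligible contribution to it.
\end{lemma}

\begin{proof}
We have $|1-z|\le e^{-|z|/4}$ when $|z|\le1$ and $|\arg z|\le\frac12$. This applies to $z=q^{\nu+w}$ for $\nu\le t^{-4/3}$, while the sum of $|z|$ over larger $\nu$ is negligible. Thus
\begin{equation}\label{eq:decay}
(q^{a+1+w})_\infty\ll e^{-x_a/5}\qquad(a\ge0).
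\end{equation}
Also $|q^{as}|=(tx_a)^{s'}$ with $s'=\operatorname{Re}s+O(t^{2/5})$. The last two claims follow by comparison with an integral.

If $x_a\le L^2$ and $\nu>a$, then $\frac{1-q^{\nu+w}}{1-q^\nu}=1+\tau wq^\nu(1+O(tL^2))$. Taking the product over $\nu$ gives
\begin{equation}\label{eq:shift}
\frac{(q^{a+1+w})_\infty}{(q^{a+1})_\infty}=1+wq^a+O\left(t^2L^4\right)=1+O\left(tL^2\right).
\end{equation}
Euler's identity states that $\sum_{a\ge0}q^{as}(q^{a+1})_\infty=Z(s)$. Hence
\[
K(s,w)=Z(s)+wZ(s+1)+O\left(t^2L^4|Z(s)|\right).\qedhere
\]
\end{proof}

The last lemma evaluates the sum over the number of ones. Its boundary term, together with the partitions without ones, is the source of the logarithms in Corollary \ref{cor:moments}.

\begin{lemma}\label{lem:D}
Let $s:=1+u+v$ and $\rho:=u+\frac{1-v}2$, and define
\[
D:=\sum_{j\ge1}q^{js}\frac{(q^{j+1+u})_\infty}{(q^{j+1+u-v})_\infty}.
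\]
The sum of the absolute values of the terms is $O(t^{-2})$, and
\[
\tau D=\frac{\Gamma(1-v)\Gamma(s)}{\Gamma(2+u)}(1+\rho s\tau)-\tau^{1-v}\frac{\Gamma(2+u-v)}{(1-v)\Gamma(1+u)}+O\left(t^{3/2}\right).
\]
\end{lemma}

\begin{proof}
Let $\phi(z):=\psi(z)^{-v}e^{-sz}$. On $\Omega$, this function and its first two derivatives are $O(e^{-|z|/2})$. Put $\phi_j:=\phi(\tau(j+\rho))$ and
\[
V_j:=\frac{\Gamma(j+1+u-v)}{(1-v)\Gamma(j+u)},\quad\text{so that}\quad
V_{j+1}-V_j=\frac{\Gamma(j+1+u-v)}{\Gamma(j+1+u)}\ll j^{1/20}.
\]
By Lemma \ref{lem:ratio}, the $j$-th term of $D$ is $\tau^{-v}e^{\rho s\tau}(V_{j+1}-V_j)\phi_j(1+O(t^2))$. This proves the first claim. Summation by parts gives
\begin{equation}\label{eq:parts}
D=\tau^{-v}e^{\rho s\tau}\Big(-V_1+\sum_{j\ge2}V_j(\phi_{j-1}-\phi_j)+O\left(t^{19/20}\right)\Big),
\end{equation}
where we used $\phi_1=1+O(t)$.

Stirling's formula shows that
\[
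V_j=\frac{(j+\rho-\frac12)^{1-v}}{1-v}\left(1+O\left(j^{-2}\right)\right).
\]
Expanding about the midpoint of the segment from $j-1+\rho$ to $j+\rho$, we find that
\[
V_j(\phi_{j-1}-\phi_j)=-\int_{j-1+\rho}^{j+\rho}\frac{y^{1-v}}{1-v}\,\tau\phi'(\tau y)\,dy
+O\left(j^{1/20}\left(\frac tj+t^2\right)e^{-tj/2}\right).
\]
The errors sum to $O(t^{19/20})$, and extending the path of integration back to $0$ costs $O(t)$. After an integration by parts and a rotation of the path, the full integral becomes
\[
\tau^{v-1}\int_0^\infty(1-e^{-z})^{-v}e^{-sz}\,dz=\tau^{v-1}\frac{\Gamma(1-v)\Gamma(s)}{\Gamma(2+u)}.
\]
Substituting in \eqref{eq:parts} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Phi}]
Sort the partitions by their number of ones $j$ and their largest part $a$. Those with $a=1$ make a negligible contribution, since $(q)_\infty$ is negligible by \eqref{eq:decay}. Those with $j=0$ contribute
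\begin{equation}\label{eq:noones}
Z(2+u)\,q^uK(1-u-v,u)=\tau^{1-v}\Gamma(2+u)\Gamma(1-u-v)+O\left(t^{3/2}\right).
\end{equation}

Suppose that $j\ge1$. Each one has weight $q^{1+u+v}$, each part $\nu\in[2,j]$ has weight $q^{\nu+u}$, and each part $\nu>j$ has weight $q^{\nu+u-v}$. There is a further factor $q^{-ua}$. For $a>j$, the contribution of $(j,a)$ is therefore
\begin{equation}\label{eq:big}
Z(2+u)\cdot q^{j(1+u+v)}\frac{(q^{j+1+u})_\infty}{(q^{j+1+u-v})_\infty}\cdot q^{a(1-u)+u-v}(q^{a+1+u-v})_\infty.
\end{equation}
For $2\le a\le j$, it is
\begin{equation}\label{eq:small}
Z(2+u)\cdot q^{j(1+u+v)}\cdot q^{a(1-u)+u}(q^{a+1+u})_\infty.
\end{equation}
We claim that \eqref{eq:big} may be used in the second range as well. By Lemmas \ref{lem:A} and \ref{lem:D}, the terms with $x_a>L^2$ have a negligible sum in either form. If $x_a\le L^2$ and $j\ge a$, then \eqref{eq:shift} shows that the two expressions have ratio $1+O(tL^2)$. The absolute values of these terms of \eqref{eq:small} sum to
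\[
\ll|Z(2+u)Z(1-u)|\sum_{j:\,x_j\le L^2}e^{-4tj/5}\ll\left(tL^2\right)^{4/5}.
\]
The replacement thus costs $O(t^{3/2})$.

The sum of \eqref{eq:big} over all $j\ge1$ and $a\ge2$ is $Z(2+u)q^{u-v}K(1-u,u-v)D$. By \eqref{eq:Z} and Lemma \ref{lem:A}, the factor in front of $D$ is
\[
\tau\,\Gamma(2+u)\Gamma(1-u)\left(1-\tau\left(\frac{1+u+u^2}2+u(u-v)\right)+O\left(t^2L^4\right)\right).
\]
Now apply Lemma \ref{lem:D}, add \eqref{eq:noones}, and note that
\[
\left(u+\frac{1-v}2\right)(1+u+v)-\frac{1+u+u^2}2-u(u-v)=u-\frac{u^2-3uv+v^2}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mgf}]
We apply \eqref{eq:transfer} to
\[
F(q):=\sum_{\lambda\ne\emptyset}e^{t(u\rank(\lambda)+v\crank(\lambda))}q^{|\lambda|}.
\]
The partitions with given $(j,a)$ contribute a monomial of size $O(e^{-t(j+a)/2})$ times $\prod_{\nu=2}^a(1-z_\nu)^{-1}$. Here $z_\nu=q^\nu e^{tw_\nu}$ with $w_\nu\in\{-u,v-u\}$. Since $|z_\nu|\le e^{-t(\nu-1)}$, we have
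\[
\prod_{\nu=2}^a(1-|z_\nu|)^{-1}\le P(e^{-t})\prod_{\nu\ge a}\left(1-e^{-t\nu}\right).
\]
For $a<1/t$ the last product is negligible, and for $a\ge1/t$ Lemma \ref{lem:minor} applies. Hence $F(q)/P(e^{-t})$ is negligible on the minor arc.

On the major arc, $F(q)/P(q)=\Phi(u',v';q)$, where $(u',v'):=(u,v)/(1+\xi)$. Since $|1+\xi|\ge1$, Theorem \ref{thm:Phi} applies. Its main term is
\[
\calG(u',v')=\left(1-\xi\calE+\frac{\xi^2}2\calE(\calE+1)\right)\calG(u,v)+O\left(|\xi|^3\right).
\]
By Lemma \ref{lem:major}, this integrates to $\calG-\frac{3t}{2\pi^2}\calE(\calE-3)\calG+O(t^{3/2})$. In the remaining terms, replacing $(\tau,u',v')$ by $(t,u,v)$ causes an error $O(t^{19/20}L|\xi|)$, whose integral is $O(t^{4/3})$.
\end{proof}

On the two axes we have
\begin{equation}\label{eq:Baxes}
\calG(u,0)=\calG(0,u)=\frac{\pi u}{\sin\pi u},\quad\calB(0,v)=0,\quad\calB(u,0)=-\frac{\pi u^2(1+u)}{\sin\pi u}.
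\end{equation}
Theorem \ref{thm:mgf} therefore gives
\begin{equation}\label{eq:axes}
\frac1{p(n)}\sum_{\lambda\vdash n}\left(e^{tu\crank(\lambda)}-e^{tu\rank(\lambda)}\right)=t\,\frac{\pi u^3}{\sin\pi u}+O\left(t^{4/3}\right).
\end{equation}
The Taylor coefficients of \eqref{eq:axes} are the asymptotics for $M_{2k}(n)-N_{2k}(n)$ found in \cite{BMR}. At $u=i/20$ the exponentials have modulus one, and the right side is $\gg t$ in absolute value. Any bijection that carries the crank to the rank must then have $\gg t\,p(n)$ exceptions. This completes the proof of Corollary \ref{cor:sym}.

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Cauchy's estimates allow us to differentiate Theorem \ref{thm:mgf} at the origin. This gives \eqref{eq:Jkl}, with
\[
R_{k,l}(\Lambda)=\partial_u^k\partial_v^l\left(\calG_1(u,v)+e^{v\Lambda}\calB(u,v)\right)\Big|_{u=v=0}.
\]
The function $\calG$ is symmetric, and
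\[
\log\calG(-u,-v)=\sum_{m\ge2}\frac{\zeta(m)}m\big((u+v)^m+(-u)^m+(-v)^m\big).
\]
Every coefficient on the right is non-negative, and that of $u^kv^l$ is positive when $k,l\ge1$. The same is then true after exponentiating, which proves (1).

For $l\ge1$, \eqref{eq:Baxes} shows that the coefficient of $\Lambda^l$ in $R_{k,l}$ is $-\beta_k$. The even Taylor coefficients of $\pi u/\sin\pi u$ are positive, so $\beta_k>0$ for $k\ge1$. Since $R_{l,k}$ has degree at most $k<l$, and $\log\frac1t\sim\frac12\log n$, we obtain (2).

For (3), compare Theorem \ref{thm:mgf} at $(-v,v)$ and at $(0,v)$. We have $\calG(-v,v)=\calG(0,v)$, and \eqref{eq:Baxes} gives $\calB(-v,v)=v+O(v^2)$. The $k$-th derivative of $e^{v\Lambda}\calB(-v,v)$ at $0$ is thus a polynomial with leading term $k\Lambda^{k-1}$. For $k\ge2$ this dominates the contribution of $\calG_1$. The inequality $N_k(n)<M_k(n)$ for even $k$ and large $n$ follows from \eqref{eq:axes}.
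\end{proof}

\end{document}
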